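\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{}[lemma]
\newenvironment{subproof}{\noindent{\it Subproof: }}{\hfill$\lozenge$\smallskip}

\newcommand{\del}{\backslash}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EX}{\operatorname{EX}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Hor}{\mathsf{Hor}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\east}{\mathsf{e}}
\newcommand{\north}{\mathsf{n}}

\title{Undecidability of splitters in matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-connected matroid $N$ is a $k$-splitter for a minor-closed class containing it if no $k$-connected member of the class has a proper $N$-minor. For $k=3$, Seymour's Splitter Theorem reduces this property to a finite check. We prove that no such check exists for any $k\ge5$: there is a fixed graphic matroid $N$ for which no algorithm decides, from a finite list of excluded minors, whether $N$ is a $k$-splitter. We also prove that the existence of a $k$-connected member with a prescribed minor is decidable if and only if $k\le3$. As an application, $(k,t)$-roundedness in a class given by excluded minors is undecidable for all $k\ge5$ and $t\ge1$.
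\end{abstract}

\maketitle

\section{Introduction}

For a set $\E$ of matroids, let $\EX(\E)$ be the class of matroids with no minor isomorphic to a member of $\E$. An \textbf{$N$-minor} is a minor isomorphic to $N$. Let $\lambda_M(U)=r(U)+r(E(M)-U)-r(M)$. The matroid $M$ is \textbf{$k$-connected} if $\lambda_M(U)\ge\min\{|U|,|E(M)-U|,k-1\}$ for all $U$. It is \textbf{internally $(k+1)$-connected} if, in addition, $\lambda_M(U)\ge k$ whenever both $U$ and its complement have more than $k$ elements. A $k$-connected member $N$ of a minor-closed class $\M$ is a \textbf{$k$-splitter} for $\M$ if no $k$-connected member of $\M$ has a proper $N$-minor. This is a statement about infinitely many matroids, but for $k=3$ it can be checked in finite time.

\begin{theorem}[Seymour \cite{S80}]\label{seymour}
Let $N$ be a $3$-connected member of a minor-closed class $\M$, with at least four elements, that is neither a wheel nor a whirl. If $\M$ contains no $3$-connected single-element extension or coextension of $N$, then $N$ is a $3$-splitter for $\M$.
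\end{theorem}

Extending this theorem to higher connectivity is a long-standing problem. Rajan (see \cite{GW}) showed that arbitrarily many elements may have to be removed from a $4$-connected matroid to reach a $4$-connected proper minor. Geelen and Whittle \cite{GW} and Hall \cite{Hall} proved chain theorems for relaxations of $4$-connectivity. Geelen and Zhou \cite{GZ} and Chun, Mayhew and Oxley \cite{CMO} proved splitter theorems for internally $4$-connected binary matroids. Kingan \cite{Kingan} points out that decomposition methods are limited in practice by the lack of a general splitter theorem beyond $3$-connectivity.

When the minor $N$ is not itself $k$-connected, one asks how large a minor-minimal $k$-connected matroid with an $N$-minor can be. Lemos and Oxley \cite{LO2,LO3} gave explicit bounds for $k=2$ and $k=3$. The closest negative result is due to Geelen, Hlin\v en\'y and Whittle \cite{GHW}: a minor-minimal matroid bridging a separation of a given minor can be arbitrarily large, although its size is bounded over each finite field.

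These negative results leave room for a test whose length depends on $N$ and on the class, or for a theorem that allows explicitly described long moves, such as the ladder moves of \cite{CMO}. We rule out every test of this kind.

\begin{theorem}\label{splitters}
For each $k\ge5$ there is a $k$-connected graphic matroid $N$ such that no algorithm decides, given a finite set $\E$ of matroids, whether $N$ is a $k$-splitter for $\EX(\E)$.
\end{theorem}

For an arbitrary prescribed minor we find the exact threshold.

\begin{theorem}\label{threshold}
Fix a positive integer $k$. The problem of deciding, given a matroid $N$ and a finite set $\E$ of matroids, whether $\EX(\E)$ has a $k$-connected member with an $N$-minor is decidable if and only if $k\le3$.
\end{theorem}

Both theorems come from one reduction. A \textbf{tile system} $\T$ consists of a positive integer $m$ and relations $\Hor$ and $\Ver$ on $[m]=\{1,\dots,m\}$. A \textbf{periodic tiling} is a map $g\colon\ZZ^2\to[m]$, invariant under translation by $(p,0)$ and by $(0,p)$ for some $p\ge1$, such that $(g(x,y),g(x+1,y))\in\Hor$ and $(g(x,y),g(x,y+1))\in\Ver$ for all $x,y$.

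\begin{theorem}\label{reduction}
Fix $k\ge4$. From a tile system $\T$ one can compute a $k$-connected graphic matroid $N$, a matroid $N^+$ with $N$ as a proper minor, and a finite set $\E$ with $N\in\EX(\E)$, such that:
\begin{enumerate}
\item[(a)] if $\T$ has a periodic tiling, then $\EX(\E)$ contains arbitrarily large $k$-connected $\QQ$-representable matroids that have an $N^+$-minor and exactly one $N$-minor;
\item[(b)] otherwise, no $k$-connected member of $\EX(\E)$ has an $N^+$-minor and, if $k\ge5$, none has a proper $N$-minor.
\end{enumerate}
For $k\ge5$, the matroids $N$ and $N^+$ do not depend on $\T$. For $k\ge6$, the matroid $N$ and the matroids in (a) are internally $(k+1)$-connected.
\end{theorem}

\noindent{\bf Remark: } It follows that Theorem \ref{splitters} remains true within the real-representable matroids, and for internal $k$-connectivity when $k\ge7$. We do not settle Theorem \ref{splitters} for $k=4$.

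\smallskip

A $k$-connected matroid $N$ is \textbf{$(k,t)$-rounded} in $\M$ if, in every $k$-connected member of $\M$ with an $N$-minor, every $t$ elements lie in a common $N$-minor. Seymour \cite{S77,S85} gave finite criteria for $(k,t)=(2,1)$ and $(3,2)$.

\begin{corollary}\label{rounded}
For $k\ge5$ and $t\ge1$, no algorithm decides, given $N$ and a finite set $\E$, whether $N$ is $(k,t)$-rounded in $\EX(\E)$.
\end{corollary}

In the reduction, excluded minors impose local rules on the elements outside an $N$-minor, while the absence of small circuits and cocircuits forces these elements to have neighbours. Encoding tilings by conditions of these two kinds is classical in logic \cite{BGG}, and so is recovering a grid from a sequence with equivalence relations on its positions \cite{BDMSS}. The main difficulty here is to make the $N$-minor unique, so that the rules can be expressed by excluding unlabelled minors. Section 2 contains the proofs, and Section 3 discusses their limits.

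\section{Proofs}

Our terminology follows \cite{Oxley}. We write $A[P,P']$ for the submatrix of $A$ with rows $P$ and columns $P'$, and $M(A)$ for the matroid represented by $[I\,|\,A]$. We start with the known results that we need.

\begin{lemma}[see \cite{Oxley,Truemper}]\label{basic}
Let $M$ be a matroid.
\begin{enumerate}
\item[(a)] If $M$ is $k$-connected and $|E(M)|\ge2k-2$, then its circuits and cocircuits have at least $k$ elements, and its single-element deletions and contractions are $(k-1)$-connected.
\item[(b)] If $M=M(A)$, where $A$ has rows $B$ and columns $B^*$, then
\[\lambda_M(U)=\rk A[U\cap B,\,B^*-U]+\rk A[B-U,\,U\cap B^*].\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Brylawski and Lucas \cite{BL}]\label{unique-rep}
Any two representations of a binary matroid over the same field differ by row operations and column scalings.
\end{lemma}

\begin{theorem}[Gurevich and Koryakov \cite{GK}]\label{domino}
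No algorithm decides whether a tile system has a periodic tiling.
\end{theorem}

\begin{lemma}\label{core}
For each $\kappa\ge3$ there is a $\kappa$-connected graphic matroid with at least $2\kappa$ elements and no nontrivial automorphism.
\end{lemma}
\begin{proof}
As its order grows, a random $\kappa$-regular graph $G$ is $\kappa$-connected and asymmetric with probability tending to one, and has girth at least $\kappa$ with probability tending to a positive limit \cite{Bollobas}. If $G$ has all three properties, then $M(G)$ is $\kappa$-connected \cite[Section 8.6]{Oxley}. By Whitney's theorem, every automorphism of $M(G)$ is induced by one of $G$.
\end{proof}

Each of our constructions specifies an integer $w\ge2$, a finite set of \textbf{deletion types} and a finite set of \textbf{contraction types}. Let $h$ be $w$ times the total number of types, and let $\kappa=2h+k$. Let $N$ be given by Lemma \ref{core}; it can be found by exhaustive search. Fix a basis $B_0$ of $N$, its complement $B_0^*$, and a rational matrix $A_0$ with rows $B_0$ and columns $B_0^*$ such that $N=M(A_0)$. Choose pairwise disjoint $w$-sets $R_i\subseteq B_0$, one for each deletion type $i$, and $Q_j\subseteq B_0^*$, one for each contraction type $j$. Put $R=\bigcup R_i$, $Q=\bigcup Q_j$ and $H=R\cup Q$. The $h$ elements of $H$ are the \textbf{hubs}. Note that every set of fewer than $\kappa$ elements of $N$ is independent and coindependent.

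A \textbf{presentation} of a matroid $M$ is a pair $(C,D)$ of disjoint sets, with $C$ independent and $D$ coindependent, such that $M/C\del D\cong N$. Every $N$-minor has one. The isomorphism is unique, so we identify $M/C\del D$ with $N$. Put $X=C\cup D$. We take fundamental circuits and cocircuits with respect to the basis $B_0\cup C$.
\begin{itemize}
\item The \textbf{graph} $\Gamma$ of the presentation has vertex set $X$, and joins $c\in C$ to $d\in D$ if $c$ is in the fundamental circuit of $d$.
\item An element of $D$ has type $i$ if its fundamental circuit meets $B_0$ in exactly $R_i$. An element of $C$ has type $j$ if its fundamental cocircuit meets $B_0^*$ in exactly $Q_j$.
\item Elements of $D$ are \textbf{equivalent}, written $\sim$, if they have the same closure in $M/C$. Elements of $C$ are equivalent if they have the same closure in $M^*/D$.
\end{itemize}
For $S\subseteq X$, the minor $M[S]=M/(C-S)\del(D-S)$ has the presentation $(C\cap S,D\cap S)$. Adjacency, types and equivalence of elements of $S$ are the same in $M[S]$ as in $M$.

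A list of rules for presentations is \textbf{$b$-local} if a presentation of $M$ breaks some rule exactly when the induced presentation of $M[S]$ does so for some $S$ with $|S|\le b$.

\begin{lemma}\label{local}
Given a $b$-local list of rules, let $\E$ consist of the matroids, up to isomorphism, with at most $|E(N)|+b$ elements and a presentation that breaks a rule. Then $M\in\EX(\E)$ if and only if every presentation of $M$ obeys the rules.
\end{lemma}
\begin{proof}
If a presentation of $M$ breaks a rule, then some $M[S]$ is in $\E$. Conversely, suppose that $M/C_1\del D_1$, with $C_1$ independent and $D_1$ coindependent, has a presentation $(C_2,D_2)$ that breaks a rule. This presentation is induced by the presentation $(C_1\cup C_2,D_1\cup D_2)$ of $M$, which therefore breaks a rule too.
\end{proof}

Next we describe the matroids that will witness Theorem \ref{reduction}(a). Let $K$ be a field of rational functions over $\QQ$ in finitely many indeterminates. A matrix $A$ over $K$, with rows $B_0\cup C$ and columns $B_0^*\cup D$, is \textbf{admissible} if:
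\begin{itemize}
\item $A[B_0,B_0^*]=A_0$;
\item each column of $A[B_0,D]$ is supported on some $R_i$, and each row of $A[C,B_0^*]$ on some $Q_j$; its $w$ entries there are distinct indeterminates, which form the \textbf{hub vector} of the corresponding element;
\item each nonzero entry of $A[C,D]$ is an indeterminate that occurs in no hub vector.
\end{itemize}
Then $(C,D)$ is a presentation of $M(A)$. Its graph is the support of $A[C,D]$, and two elements of one type are equivalent exactly when their hub vectors are equal. Substituting suitable rationals for the indeterminates shows that $M(A)$ is $\QQ$-representable.

An admissible matrix is \textbf{sparse} if the nonzero entries of $A[C,D]$ are distinct. It is \textbf{chained} if $w\ge4$, the set $C$ is partitioned into pairs $C_i=\{c_i,c_i'\}$ for $0\le i\le n$, the set $D$ is partitioned into pairs $D_i=\{d_i,d_i'\}$ for $1\le i\le n+1$, and the nonzero entries of $A[C,D]$ are
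\[A_{c_id_i}=A_{c_i'd_i}=a_i\quad(1\le i\le n),\qquad A_{c_id_{i+1}}=A_{c_id_{i+1}'}=b_i\quad(0\le i\le n),\]
where all the $a_i$ and $b_i$ are distinct.

\begin{lemma}\label{unique}
If $A$ is sparse or chained, then $(C,D)$ is the only presentation of $M=M(A)$.
\end{lemma}
\begin{proof}
Let $(C',D')$ be a presentation, $N'=M/C'\del D'$ and $E'=E(N')$. Let $V$ be the space of vectors $x$ in the kernel of $[I\,|\,A]$ that vanish on $D'$. Let $W$ be the space of vectors $y$ in its row space that vanish on $C'$. Restriction to $E'$ maps $V$ and $W$ bijectively onto the kernel and the row space of a representation of $N'$.

We regard each coordinate $x_v$ as a linear form on $V$, and each $y_v$ as a linear form on $W$. The forms $y_e$ with $e\in E'$ represent $N'$, and the forms $x_e$ with $e\in E'$ represent its dual. So, in either family, any fewer than $\kappa$ forms are linearly independent. For $c\in C$ and $d\in D$, put $\xi_c=\sum_{q\in Q}A_{cq}x_q$ and $\eta_d=\sum_{r\in R}A_{rd}y_r$. Then
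\begin{equation}\label{eqs}
x_c+\sum_{d\in D}A_{cd}x_d+\xi_c=0,\qquad y_d=\sum_{c\in C}A_{cd}y_c+\eta_d .
\end{equation}
By Lemma \ref{unique-rep}, there are nonzero $s_e\in K$, for $e\in E'$, such that $V$ is spanned by vectors $x$ for which every $x_e/s_e$ is rational.

\begin{claim}\label{derivative}
Suppose that an indeterminate $a$ occurs in $A$ exactly in the positions $P\times P'$, where $P\subseteq C$ and $P'\subseteq D$. If $y_P=\sum_{c\in P}y_c$ and $x_{P'}=\sum_{d\in P'}x_d$ are both nonzero, then $x_{P'}\in Kx_e$ and $y_P\in Ky_e$ for some $e\in E'$.
\end{claim}
\begin{subproof}
Let $\partial=\partial/\partial a$, $x\in V$ and $y\in W$. Differentiate the equations $x_r+\sum_qA_{rq}x_q=0$, multiply by $y_r$, and sum over all rows $r$. Since $y_q=\sum_rA_{rq}y_r$, we obtain $\sum_vy_v\,\partial x_v=-x_{P'}y_P$. Only elements of $E'$ contribute to the left side. If every $x_e/s_e$ is rational, then $\partial x_e=\theta_ex_e$, where $\theta_e=(\partial s_e)/s_e$. Such vectors span $V$, so we have an identity of bilinear forms on $V\times W$:
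\begin{equation}\label{bilinear}
\sum_{e\in E'}\theta_e\,x_ey_e=-x_{P'}y_P .
\end{equation}

Let $[I\,|\,A']$ be a standard form of our representation of $N'$. In the corresponding bases of $W$ and $V$, the left side of \eqref{bilinear} has matrix $\big((\theta_j-\theta_i)A'_{ij}\big)$. This matrix has rank one, so its support is a nonempty rectangle $I'\times J'$. The submatrix $A'[I',J']$ has no zero entry and $N'$ has no $U_{2,4}$-minor, so this submatrix has rank one.

Let $U$ be the set of $e\in E'$ with $\theta_e=\theta_i$ for some $i\in I'$. Then $I'\subseteq U$ and $J'\cap U=\emptyset$. Every nonzero entry of $A'$ with exactly one index in $U$ lies in $I'\times J'$. Hence $\lambda_{N'}(U)=1$, by Lemma \ref{basic}(b). As $N'$ is $3$-connected, $U$ or its complement is a singleton $\{e\}$, and so $I'$ or $J'$ equals $\{e\}$.

Thus $\theta_i=\theta_j$ whenever $A'_{ij}\ne0$ and $e\notin\{i,j\}$. Both $N'\del e$ and $N'/e$ are connected, so the support graph of $A'$ remains connected when $e$ is removed. Therefore $\theta$ has a constant value $\theta_0$ on $E'-e$. Since $\sum_{f\in E'}x_fy_f=0$, identity \eqref{bilinear} becomes $(\theta_e-\theta_0)x_ey_e=-x_{P'}y_P$, and the claim follows.
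\end{subproof}

For $e\in E'$, let $\Pi_e$ consist of the $c\in C$ for which $y_c$ is a nonzero multiple of $y_e$ and the $d\in D$ for which $x_d$ is a nonzero multiple of $x_e$. These sets are pairwise disjoint, and $\Pi_e\cap E'=\{e\}\cap X$. Call an edge $cd$ of $\Gamma$ \textbf{active} if $y_c\ne0$ and $x_d\ne0$.

\begin{claim}\label{pieces}
Suppose that $A$ is sparse. Then the ends of each active edge lie in a common set $\Pi_e$. Moreover, $\xi_c\in Kx_e$ for $c\in\Pi_e\cap C$, and $\eta_d\in Ky_e$ for $d\in\Pi_e\cap D$.
\end{claim}
\begin{subproof}
The first statement follows from \ref{derivative}. Let $c\in\Pi_e\cap C$. As $y_c\ne0$, either $c\in D'$ and $x_c=0$, or $c=e$. Every neighbour $d$ of $c$ with $x_d\ne0$ lies in $\Pi_e$. So $\xi_c\in Kx_e$ by \eqref{eqs}. The statement for $\eta_d$ is dual.
\end{subproof}

\begin{claim}\label{few}
$|E'\cap X|\le h+2$.
\end{claim}
\begin{subproof}
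Suppose that $A$ is sparse, and let $e\in E'\cap X$. Since $x_vy_v=0$ for $v\notin E'$, we have $x_ey_e=\sum_{v\in\Pi_e}x_vy_v$. Substitute \eqref{eqs} in this sum. By \ref{pieces}, the terms $A_{cd}x_dy_c$ cancel, which leaves
\[0\ne x_ey_e=\sum_{d\in\Pi_e\cap D}x_d\eta_d-\sum_{c\in\Pi_e\cap C}\xi_cy_c .\]
So one of these $\xi_c$ or $\eta_d$ is nonzero. By \ref{pieces}, either $x_e$ is spanned by $\{x_q:q\in Q\}$ or $y_e$ is spanned by $\{y_r:r\in R\}$. By linear independence, this happens for at most $|Q|+|R|=h$ elements $e$.

Suppose that $A$ is chained, and order $X$ as $c_0,c_0',d_1,d_1',c_1,c_1',\dots$. The edges of $\Gamma$ leaving an initial segment $X'$ are covered by the last two unprimed elements of $X'$. So $\lambda_M(X')\le h+2$, by Lemma \ref{basic}(b). If the claim fails, then some $X'$ contains exactly $h+3$ elements of $E'$. But then $\lambda_{N'}(X'\cap E')=h+3>\lambda_M(X')$, which is impossible.
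\end{subproof}

Let $F=E(N)-H$ and $S=E'-F$. By \ref{few}, $|S|\le2h+2<\kappa$, so $S$ is independent and coindependent in $N'$. Hence $|S|=\lambda_{N'}(S)\le\lambda_M(F)\le h$, where the last step uses Lemma \ref{basic}(b). Since $|E'|=|F|+h$, it follows that $F\subseteq E'$.

For $x\in V$, define $\pi(x)\in K^{E(N)}$ by $\pi(x)_r=x_r+\sum_{d\in D}A_{rd}x_d$ for $r\in R$, and $\pi(x)_f=x_f$ otherwise. This vector lies in the kernel $V_0$ of $[I\,|\,A_0]$. As $S$ is independent in $N'$, a vector of $V$ that vanishes on $F$ is zero. So $\pi$ is injective, and comparing dimensions shows that it maps $V$ onto $V_0$.

Call a form on $V$ \textbf{rational} if it takes rational values on $\pi^{-1}(V_0\cap\QQ^{E(N)})$, and \textbf{tame} if it is a $K$-multiple of a rational form. Tame forms on $W$ are defined dually. The zero form is tame.

\begin{claim}\label{tame}
If $v\notin C'$, then $x_v$ is tame. If $v\notin D'$, then $y_v$ is tame. No $\xi_c$ or $\eta_d$ is a sum of fewer than $w$ tame forms.
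\end{claim}
\begin{subproof}
The two halves of the claim have dual proofs, so we consider only $V$. The forms $x_f$ with $f\in F$ are rational, span the dual space of $V$, and represent $N^*\del H$. This matroid is connected, by Lemma \ref{basic}(a). The linear dependence on one of its circuits is unique up to scaling, and it can be written with rational coefficients both for the forms $x_f$ and for the forms $x_f/s_f$. Any two elements lie in a circuit, so $s_f/s_{f'}\in\QQ$ for all $f,f'\in F$.

For $e\in E'$, the form $x_e/s_e$ is a rational combination of the forms $x_f/s_f$ with $f\in F$. Hence $x_e$ is tame. For $v\in D'$ we have $x_v=0$.

Finally, evaluate $\xi_c$ on the preimages under $\pi$ of the rational vectors given by the fundamental circuits of $N$. The values include all $w$ entries of the hub vector of $c$, which are linearly independent over $\QQ$. The corresponding values of a sum of $j$ tame forms span a $\QQ$-space of dimension at most $j$.
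\end{subproof}

In particular, $x_v$ is tame whenever $y_v\ne0$, and $y_v$ is tame whenever $x_v\ne0$.

\begin{claim}\label{zero}
$x_d=0$ for every $d\in D$.
\end{claim}
\begin{subproof}
Suppose that $A$ is sparse. By \ref{pieces} and \ref{tame}, all the sets $\Pi_e$ are empty, so no edge is active. If $x_d\ne0$, then $y_d$ is tame and \eqref{eqs} gives $y_d=\eta_d$, contrary to \ref{tame}.

Suppose that $A$ is chained. We show by induction on $i$ that $x_{d_i}=x_{d_i'}=0$. Terms involving $d_0$ or $C_{n+1}$ are read as zero. Assume that $x_{d_i}=0$, where $0\le i\le n$. By \eqref{eqs},
\[-\xi_{c_i}=x_{c_i}+b_i(x_{d_{i+1}}+x_{d_{i+1}'}).\]
If $y_{c_i}\ne0$, then both terms on the right are tame, the second by \ref{derivative} applied to $b_i$. This contradicts \ref{tame}, so $y_{c_i}=0$. Now \eqref{eqs} gives
\[\eta_{d_{i+1}'}=y_{d_{i+1}'},\qquad \eta_{d_{i+1}}=y_{d_{i+1}}-a_{i+1}(y_{c_{i+1}}+y_{c_{i+1}'}).\]
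By the first equation, $y_{d_{i+1}'}$ is not tame, so $x_{d_{i+1}'}=0$. If $x_{d_{i+1}}\ne0$, then both terms on the right of the second equation are tame, using \ref{derivative} for $a_{i+1}$. So $x_{d_{i+1}}=0$ as well.
\end{subproof}

By \ref{zero} and \eqref{eqs}, $x_c=-\xi_c$ is not tame for any $c\in C$, so $C\subseteq C'$. Then every $y_c$ is zero, so $y_d=\eta_d$ is not tame for any $d\in D$, and $D\subseteq D'$. Since $|E'|=|E(N)|$, both inclusions are equalities.
\end{proof}

The next lemma is our tool for checking connectivity. For $U\subseteq E(M(A))$, write $U_0=U\cap E(N)$ and $U_1=U\cap X$, and put
\[\mu(U)=\rk A[U\cap C,\,(Q\cup D)-U]+\rk A[(R\cup C)-U,\,U\cap D].\]

\begin{lemma}\label{bound}
Let $A$ be admissible, $M=M(A)$ and $\lambda_M(U)\le k-1$. After replacing $U$ by its complement if necessary, $\lambda_M(U)\ge|U_0|+\mu(U)$.
\end{lemma}
\begin{proof}
As $\lambda_N(U_0)\le k-1$, we may assume that $|U_0|\le k-1$. Then $U_0\cup H$ contains no cocircuit of $N$. So the rows of $A_0$ indexed by $U_0\cap B_0$ are independent on the columns $B_0^*-(U_0\cup H)$. The rows indexed by $C$ vanish on these columns. Hence the first rank in Lemma \ref{basic}(b) is at least $|U_0\cap B_0|$ plus the first term of $\mu(U)$. The second rank is bounded dually.
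\end{proof}

For $k=4$ and $k=5$ we will recover a tiling from a sequence. Consider objects called \textbf{cells}, with a relation ``$v$ follows $u$'' and two equivalence relations whose classes are called rows and columns. Each cell $u$ has a label $\ell(u)\in[m]$ and may be \textbf{initial}. The \textbf{grid rules} are:
\begin{enumerate}
\item[(G1)] If $v$ follows $u$ and is not initial, then $u$ and $v$ share a row and $(\ell(u),\ell(v))\in\Hor$.
\item[(G2)] If an initial cell follows $u$, and $u'$ is an initial cell in the row of $u$, then $(\ell(u),\ell(u'))\in\Hor$.
\item[(G3)] If $u$ is initial, then $u'$ is in the column of $u$ exactly when $u'$ is initial. If $u$ and $u'$ are any cells sharing a column, $v$ follows $u$ and $v'$ follows $u'$, then $v$ and $v'$ share a column.
\item[(G4)] If $v$ is initial and follows $u$, and $u'$ and $v'$ share a column and lie in the rows of $u$ and $v$ respectively, then $(\ell(u'),\ell(v'))\in\Ver$.
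\end{enumerate}
A tiling $g$ with period $p\ge3$ gives the \textbf{standard cells} $(x,y)$, for $0\le x,y<p$. They follow each other cyclically in the order of $x+py$. The cell $(x,y)$ has label $g(x,y)$, lies in row $y$ and column $x$, and is initial when $x=0$. These cells obey the grid rules.

\begin{lemma}\label{grid}
Suppose that the grid rules hold. If there is a periodic sequence of cells $u_0,u_1,\dots$, each following its predecessor, with $u_0$ initial, then $\T$ has a periodic tiling.
\end{lemma}
\begin{proof}
Let $p>0$ be least with $u_p$ initial. By (G3) and induction, $u_n$ and $u_{n+p}$ share a column for all $n$, and $u_n$ is initial exactly when $p$ divides $n$. Put $g(x,y)=\ell(u_{x+py})$ for $0\le x<p$ and $y\ge0$. By (G1), cells with the same $y$ share a row. Rules (G1) and (G2) give the horizontal condition, with $x$ taken modulo $p$, and (G4) gives the vertical one. As $g$ is periodic in $y$, it extends to a periodic tiling.
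\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $L=m+4$. In each of three cases we give the types, the matroid $N^+$ and a list of rules. Each violation of a rule is exhibited by at most $8L+4$ elements of $X$ and depends only on the minor that they induce. So the list is $(8L+4)$-local, and the set $\E$ of Lemma \ref{local} can be computed. The empty presentation of $N$ obeys the rules, so $N\in\EX(\E)$.

To prove (b), we extract a periodic tiling from a $k$-connected matroid whose presentations obey the rules and which has the minor in question. To prove (a), we take a tiling $g$ with an arbitrarily large period $p\ge3$. We build a sparse or chained matrix $A$ such that $M(A)$ is $k$-connected, has an $N^+$-minor, and has $(C,D)$ obeying the rules. Lemmas \ref{local} and \ref{unique} then give (a).

\medskip\noindent{\it Case 1. $k\ge6$.}
Let $w=k-4$. A contraction type is a \textbf{colour} in $\ZZ_3$. A deletion type is a colour together with a \textbf{bit} in $\{0,1\}$. Let $N^+$ be given by the admissible matrix with $D=\emptyset$ and $C$ a single element of colour $0$. The first rule is:
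\begin{enumerate}
\item[(H1)] Every element of $X$ has a type, and no vertex of $\Gamma$ has two neighbours of the same colour.
\end{enumerate}
The \textbf{direction} of an edge $cd$, with $c\in C$, is the colour of $c$ minus the colour of $d$. Define partial maps on $D$ as follows: $\east$ follows an edge of direction $1$ and then one of direction $0$, while $\north$ follows an edge of direction $2$ and then one of direction $0$. For $\tau\in[m]$, let $\omega_\tau$ be the binary word of length $L$ with ones exactly in positions $1$, $2$ and $\tau+3$. A word \textbf{starts} at $d$ if it is spelled by the bits of $d,\east d,\dots,\east^{L-1}d$.
\begin{enumerate}
\item[(H2)] $\east\north d=\north\east d$ whenever both sides are defined.
\item[(H3)] Suppose that $\east^{2L-1}d$ and $\east^{L-1}\north d$ are defined. Then some $\omega_\tau$ starts at one of $d,\dots,\east^{L-1}d$. If $\omega_\sigma$ starts at $d$, then words $\omega_\tau$ and $\omega_{\tau'}$ with $(\sigma,\tau)\in\Hor$ and $(\sigma,\tau')\in\Ver$ start at $\east^Ld$ and $\north d$ respectively.
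\end{enumerate}

Suppose that a $k$-connected matroid has a presentation that obeys these rules and has $X\ne\emptyset$. The fundamental circuit or cocircuit of $v\in X$ has $1+w+\deg_\Gamma(v)$ elements. By Lemma \ref{basic}(a), every degree is at least three. So every vertex has exactly one edge of each direction, and $\east$ and $\north$ are commuting permutations of the nonempty finite set $D$. Choose $d$ at which some $\omega_\tau$ starts. By (H3), a word $\omega_{g(x,y)}$ starts at $\east^{Lx}\north^yd$ for all $x,y\ge0$, and $g$ extends to a periodic tiling. This proves (b).

For (a), take elements $c(x,y)\in C$ and $d(x,y)\in D$ of colour $x+2y$, for $x,y\in\ZZ_{3Lp}$. Join $d(x,y)$ to $c(x,y)$, $c(x+1,y)$ and $c(x,y+1)$. Let the bits of $d(Lx,y),\dots,d(Lx+L-1,y)$ spell $\omega_{g(x,y)}$. Let $A$ be the sparse matrix with these types and this graph in which no indeterminate is repeated. The maps $\east$ and $\north$ are the two unit translations. Two consecutive ones occur only at the beginning of an intended word, so the rules hold. Clearly $M=M(A)$ has an $N^+$-minor.

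To check connectivity, add the hubs to $\Gamma$, joining each vertex to the $w$ hubs of its type. In this graph a single vertex of $X$ has $k-1$ neighbours. We claim that every $U'\subseteq X$ with $|U'|\ge2$ has at least $k$ neighbours outside $U'$.
\begin{itemize}
\item If $U'$ contains three types, it has at least $3w\ge k$ neighbouring hubs.
\item If $U'$ contains exactly two types, each of its vertices has at most one neighbour in $U'$. So $U'$ has at least $2w+2\ge k$ outside neighbours.
\item If $U'$ contains one type, its vertices have disjoint neighbourhoods in $\Gamma$, by (H1). So $U'$ has at least $w+6$ outside neighbours.
\end{itemize}

Now let $\lambda_M(U)\le k-1$, with $U$ as in Lemma \ref{bound}. The nonzero entries of the two matrices defining $\mu(U)$ are distinct indeterminates. By K\H onig's theorem, they are covered by a set $Z_1$ of $\mu(U)$ rows and columns. Put $Z=Z_1\cup U_0$ and $U'=U_1-Z_1$. Then $|Z|\le\lambda_M(U)$, $U\subseteq U'\cup Z$, and $Z$ contains every outside neighbour of $U'$. So either $U'=\emptyset$ and $|U|\le\lambda_M(U)$, or $|U'|=1$, $\lambda_M(U)=k-1$ and $|U|\le k$. Thus $M$ is internally $(k+1)$-connected.

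\medskip\noindent{\it Case 2. $k=5$.}
Let $w=2$. There is one deletion type, and there are two contraction types, \textbf{plain} and \textbf{marked}. Let $N^+$ be given by the admissible matrix with $D=\emptyset$ and $C$ a single plain element.

All walks in $\Gamma$ are non-backtracking. A cell is a walk $c_0d_1c_1\cdots d_Lc_L$, starting in $C$, such that $d_1\sim d_2$ and exactly one $\tau\in[m]$ satisfies $d_{4+\tau}\sim d_1$. Its label is $\tau$, and it is initial if $c_0$ is marked. Its row and column are determined by the equivalence classes of $d_3$ and $d_4$ respectively. A cell $v$ follows $u$ if they are the second and first halves of a walk of length $4L$. We impose the grid rules and the following:
\begin{enumerate}
\item[(F1)] Every element of $X$ has a type and at most two neighbours in $\Gamma$. Any two plain elements are equivalent.
\item[(F2)] If the middle vertex of a walk of length $4L$ is marked, then one of the two halves, read away from the middle, is a cell.
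\item[(F3)] If the first half of a walk of length $4L$ is a cell, then so is the second.
\end{enumerate}

Suppose that a $5$-connected matroid $M$ has a presentation that obeys the rules and has $X\ne\emptyset$. As in Case 1, Lemma \ref{basic}(a) bounds the degrees from below, this time by two. So $\Gamma$ is a union of cycles, and $|X|\ge4$. If no element is marked, then (F1) gives
\[\lambda_M(X)=r(X)+r^*(X)-|X|=r_{M/C}(D)+r_{M^*/D}(C)\le2+1,\]
contrary to $5$-connectivity. So some element is marked. By (F2) it begins a cell, and by (F3) we obtain a periodic sequence of cells by going around its cycle. Lemma \ref{grid} now gives (b).

For (a), let $\Gamma$ be a cycle of length $2Lp^2$, divided into consecutive walks $c_0d_1\cdots d_Lc_L$, one for each standard cell. The first vertices of the initial cells are marked, and all other elements of $C$ are plain. The nontrivial equivalence classes are:
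\begin{itemize}
\item the set of plain elements;
\item the set $\{d_1,d_2,d_{4+\tau}\}$ in each cell, where $\tau$ is its label;
\item the vertices $d_3$ of each row, and the vertices $d_4$ of each column.
\end{itemize}
Let $A$ be the sparse matrix with this graph in which each class has its own hub vector, and different classes use different indeterminates.

Consecutive elements of $D$ are equivalent only when they are the vertices $d_1,d_2$ of an intended cell. A walk that traverses such a pair backwards is not a cell, since it continues into the previous cell, which contains nothing equivalent to $d_1$. So the only cells are the intended ones, and the rules hold. Clearly $M=M(A)$ has an $N^+$-minor.

Suppose that $M$ is not $5$-connected. Then some $U$ as in Lemma \ref{bound} has $\lambda_M(U)\le3$ and $\lambda_M(U)<|U|$. Take a maximum matching of $\Gamma$ between $U_1$ and $X-U_1$. Let $\nu$ be its size and $P$ the set of unmatched elements of $U_1$. Put
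\[\rho=\rk A[P\cap C,\,Q-U]+\rk A[R-U,\,P\cap D].\]
In each of these two matrices, enlarge a largest nonsingular submatrix by the rows and columns of the matching edges whose end in $U_1$ lies on the same side. In the resulting determinant, the product of the indeterminates of these edges has a nonzero coefficient. So $\mu(U)\ge\nu+\rho$, and
\[|U_0|+\nu+\rho\le\lambda_M(U)<|U|=|U_0|+\nu+|P| .\]
In particular, $|P|>\rho$.

If $\nu\le1$, then $|U_1|>\nu$ forces $|X-U_1|\le1$, because $\Gamma$ is a cycle. So $P$ omits at most two elements of $X$. It therefore contains a plain element, a marked element and two inequivalent elements of $D$. Hence $\rho\ge4-|U_0|$, a contradiction.

So $\nu\ge2$ and $|U_0|\le1$. Every element of $P$ then has a hub outside $U$, so $\rho\ge1$. It follows that $U_0=\emptyset$, $\nu=2$, $\rho=1$ and $|U_1|\ge4$, and that $P$ lies within $C$ or within $D$. Hence $U_1$ does not contain four consecutive vertices of $\Gamma$, as the middle two would be in $P$.

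Thus $\Gamma[U_1]$ consists of at least two paths, each with at most three vertices. Each path can be matched to the vertex after it on the cycle, so there are exactly two. One of them has at least two vertices, and so does one of the two gaps between them. Orient the cycle so that this gap comes just before this path. Match each path to the vertex after it, and match this path also to the vertex before it. This gives $\nu\ge3$, a contradiction. So $M$ is $5$-connected.

\medskip\noindent{\it Case 3. $k=4$.}
Let $w=6$. There is one deletion type, with hubs $r_1,\dots,r_6$. The contraction types are a symbol $*$ and the pairs in $[m]\times\{0,1\}$. Let $N^+$ be given by the admissible matrix with $D=\emptyset$ and $C$ consisting of two elements of type $*$ with equal hub vectors.

A \textbf{duo} is a two-element subset of $C$ or of $D$. A duo $P\subseteq D$ is \textbf{tight} if it is a circuit of $M/C$. In that case $P\cup C$ contains a unique circuit of $M$, and we write $P\to P'$ for every duo $P'\subseteq C$ contained in this circuit. An element $c\in C$ lies in this circuit exactly when $P$ is independent in $M[P\cup c]$, so the relation is local. For duos in $C$, tightness and the arrow are defined dually. If one element of a tight duo has a type, then the other has the same type. A \textbf{start} is a tight duo of type $*$.

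A cell is a pair $(P,P')$ with $P\subseteq D$ and $P\to P'$, where both elements of $P'$ have a type $(\tau,\varepsilon)$. Its label is $\tau$, and it is initial if $\varepsilon=1$. Its row and its column are determined by the closures of $P$ in
\[M/\big(C\cup(B_0-\{r_1,r_2\})\big)\quad\text{and}\quad M/\big(C\cup(B_0-\{r_1,r_3\})\big)\]
respectively. A cell $(\tilde P,\tilde P')$ follows $(P,P')$ in two situations: when $P'\to\tilde P$; and when $P'$ has an arrow to a duo that is not tight and some start has an arrow to $\tilde P$. We impose the grid rules and the following:
\begin{enumerate}
\item[(K1)] If $P\subseteq D$ and $P\to P'$, then $P'$ is tight and has a type other than $*$.
\item[(K2)] No duo receives arrows from two different duos.
\item[(K3)] If $P$ is a start and $P\to P'$, then $P'$ is tight. If also $P'\to P''$, then $P''$ has a type in $[m]\times\{1\}$.
\end{enumerate}
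The relation ``follows'' occurs only in the hypotheses of the grid rules. So a violation is exhibited by at most four cells and four further duos, as locality requires.

Suppose that $M\in\EX(\E)$ is $4$-connected and has an $N^+$-minor. Then $M$ has a presentation with a start $P_0$. By Lemma \ref{basic}(a), every tight duo has an arrow to some duo. Form a sequence $P_0\to P_1\to\cdots$, continuing as long as the last duo is tight. By (K1), no arrow enters $P_0$, so by (K2) no duo is repeated. Hence the sequence ends at a duo that is not tight. By (K1) and (K3), this duo is $P_{2n+1}$ for some $n\ge1$. The cells $(P_1,P_2),\dots,(P_{2n-1},P_{2n})$ follow each other cyclically, and the first is initial. Lemma \ref{grid} gives (b).

For (a), let $A$ be chained, with $n=p^2$. For $1\le i\le n$, let $(x,y)$ be the $i$th standard cell. Give $C_i$ the type $(g(x,y),\varepsilon)$, where $\varepsilon=1$ exactly when $x=0$. Give $C_0$ the type $*$. The equivalence classes are $C_0,\dots,C_n$, $D_1,\dots,D_n$, $\{d_{n+1}\}$ and $\{d_{n+1}'\}$. For $1\le i\le n$, the first three entries of the hub vector of $D_i$ are indeterminates $t$, $t_y'$ and $t_x''$, shared between classes as their subscripts indicate. Every other entry of a hub vector is private to its class.

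The tight duos are the two-element classes. The columns $d_i$ and $d_i'$, for $i\le n$, differ exactly on $C_i$, and the rows $c_i$ and $c_i'$ differ exactly on $D_{i+1}$. So the arrows are precisely
\[C_0\to D_1\to C_1\to\cdots\to C_n\to D_{n+1}.\]
The cells are therefore the standard cells, and the rules hold. Moreover, $M=M(A)$ satisfies $M[C_0]\cong N^+$.

Let $\lambda_M(U)\le2$, with $U$ as in Lemma \ref{bound}, and let $j$ be the number of classes meeting $U_1$. Each class has at least three private hub entries. So the hubs outside $U$ alone contribute at least $\min\{j,3-|U_0|\}$ to $\mu(U)$. Hence $j\le2-|U_0|$ and $\mu(U)\ge j$. If $U_1$ contains no two-element class, then $|U|=|U_0|+j\le\lambda_M(U)$.

Otherwise, take the last two-element class in $U_1$ along the sequence of arrows. The next duo is not contained in $U_1$: it would be either a later two-element class or $D_{n+1}$, and the latter would give $j\ge3$. So the difference of the two rows or columns of our class vanishes on the hubs, but not on some element of $X-U$. This gives $\mu(U)\ge j+1$. Hence $j=1$, $U_0=\emptyset$ and $|U|=2\le\lambda_M(U)$. So $M$ is $4$-connected.

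\medskip
In Cases 1 and 2 the types do not depend on $\T$, so neither do $N$ and $N^+$. Finally, $N$ is $(k+1)$-connected because $\kappa>k$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{splitters}]
By Theorem \ref{reduction}, the fixed matroid $N$ is a $k$-splitter for $\EX(\E)$ if and only if $\T$ has no periodic tiling. Now apply Theorem \ref{domino}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
For $k\ge4$, apply Theorems \ref{reduction} and \ref{domino}, with $N^+$ as the prescribed minor. For $k=1$, it suffices to test whether $N\in\EX(\E)$. For $k\in\{2,3\}$, the size of a minor-minimal $k$-connected matroid with an $N$-minor is bounded by an explicit function of $|E(N)|$ \cite{LO2,LO3}. Since $\EX(\E)$ is minor-closed, it suffices to search up to this size.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rounded}]
Take $N$ and $\E$ from Theorem \ref{reduction}. If $\T$ has no periodic tiling, then $N$ is a $k$-splitter for $\EX(\E)$, and so it is $(k,t)$-rounded. Otherwise, take $M$ as in (a) with at least $t$ elements. A $t$-subset containing an element outside the unique $N$-minor of $M$ lies in no $N$-minor. So $N$ is not $(k,t)$-rounded, and Theorem \ref{domino} applies.
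\end{proof}

\section{Sharpness}

Both problems are semi-decidable: if a $k$-connected member of $\EX(\E)$ with the required minor exists, exhaustive search will find it. So the negative parts of Theorems \ref{splitters} and \ref{threshold} say exactly that no computable function of the input bounds the size of a smallest such member.

The constructions also show directly that Theorem \ref{seymour} fails for $k\ge5$, even if the number of added elements is allowed to depend on $N$. Take $m=1$ and $\Hor=\Ver=\{(1,1)\}$, and let $M$ be one of the matroids built in Case 1 or Case 2. By Lemma \ref{unique}, every minor of $M$ with an $N$-minor has the form $M[S]$. The graph $\Gamma$ is connected, and each element of $X$ has a fundamental circuit or cocircuit of size exactly $k$. If $S$ is a nonempty proper subset of $X$, then some element of $S$ loses a neighbour, and $M[S]$ has a circuit or cocircuit with fewer than $k$ elements. So no $k$-connected matroid lies strictly between $N$ and $M$. Letting $p$ grow, we obtain an infinite antichain of $k$-connected $\QQ$-representable matroids, each minor-minimal among the $k$-connected matroids with a proper $N$-minor.

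For $k=4$, the matroid $N^+$ of Case 3 has a series pair, and it is this pair that starts the chain. Cases 1 and 2 do not extend to $k=4$. Fundamental circuits of size four with two neighbours in $\Gamma$ would require $w=1$. An element of $D$ would then be parallel to its hub in $M/C$ and could replace it, so Lemma \ref{unique} would fail. Whether $4$-splitters can be recognized remains open.

\end{document}
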